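\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{Coro}[theoremalph]{Corollary}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}{Question}
\numberwithin{equation}{section}

\def\cO{\mathcal O}\def\cP{\mathcal P}\def\cF{\mathcal F}\def\cU{\mathcal U}
\def\cD{\mathcal D}\def\cS{\mathcal S}\def\fC{\mathfrak C}
\def\diff{\operatorname{Diff}}\def\Leb{\mathrm{Leb}}\def\e{\varepsilon}

\begin{document}

\title{A Dichotomy for Dimension: Hyperbolicity versus Measures without Pointwise Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
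Hyperbolic ergodic measures of smooth diffeomorphisms are exact dimensional: this is the Eckmann--Ruelle conjecture, proved by Barreira, Pesin and Schmeling. The known smooth counterexamples with zero exponents are finely tuned, which leaves open whether the hyperbolicity assumption can be dropped for typical systems. We show that it cannot. Every closed manifold of dimension at least three carries a $C^1$-open set of diffeomorphisms, including smooth conservative ones, each having an ergodic measure with lower pointwise dimension $0$ and upper pointwise dimension $1$ almost everywhere. This happens $C^1$-open and densely in the presence of a robust cycle. Hence, in an open and dense set of robustly transitive diffeomorphisms, a smooth map is Anosov if and only if all its ergodic measures are exact dimensional.

These results come from a criterion that involves no perturbation. It also applies to mostly expanding sets with a minimal strong unstable lamination.
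\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{A question and our results}

The {\em lower} and {\em upper pointwise dimensions} of a probability measure $\mu$ at a point $x$ are
\[
\underline d_\mu(x)=\liminf_{r\to0}\frac{\log\mu(B(x,r))}{\log r},\qquad
\overline d_\mu(x)=\limsup_{r\to0}\frac{\log\mu(B(x,r))}{\log r}.
\]
If $\mu$ is ergodic for a diffeomorphism, both are constant almost everywhere. The two constants, $\underline d(\mu)$ and $\overline d(\mu)$, are the Hausdorff and the packing dimension of $\mu$. The measure is {\em exact dimensional} when they agree, and then its usual dimension characteristics all coincide \cite{You:82}. Our subject is the following problem:
\begin{equation}\label{e.question}
\begin{gathered}
\text{Are all the ergodic measures of a typical smooth}\\
\text{diffeomorphism exact dimensional?}
\end{gathered}
\end{equation}
We answer it negatively in every dimension at least three. The answer does not depend on whether ``typical'' means dense, generic or prevalent, nor on the degree of smoothness, because the property fails on an open set (Theorem~\ref{t.open}). Theorem~\ref{t.cycles} shows that this failure goes together with robust heterodimensional cycles. For an open and dense set of robustly transitive diffeomorphisms we get the following alternative (Corollary~\ref{c.dichotomy}):
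\begin{itemize}
\item either the diffeomorphism is Anosov,
\item or it has an ergodic measure with $\underline d=0$ and $\overline d=1$.
\end{itemize}
Theorem~\ref{t.mostly} and Corollaries~\ref{c.conservative} and~\ref{c.generic} concern individual partially hyperbolic maps. The last of them says that, in a standard open class, lack of pointwise dimension is the rule among nonhyperbolic ergodic measures. All these statements are deduced from one criterion, Theorem~\ref{t.criterion}.

\subsection{Context}

The existence of the pointwise dimension is known as the Eckmann--Ruelle conjecture, after \cite{EckRue:85}. For hyperbolic measures it was proved by Young on surfaces \cite{You:82} and by Barreira, Pesin and Schmeling for all $C^{1+\alpha}$-diffeomorphisms \cite{BarPesSch:99}. Tong \cite{Ton:26} recently obtained a $C^1$ version under domination assumptions. When zero exponents are present there are only bounds. Ledrappier and Young \cite{LedYou:85} showed that $\overline d$ is at most the sum of the stable dimension, the unstable dimension and the multiplicity of the zero exponent. A complementary lower bound is due to Ben Ovadia and Rodriguez Hertz \cite{BenRod:24}.

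Ledrappier and Misiurewicz \cite{LedMis:85} found one-dimensional maps with an ergodic measure of exponent zero that is not exact dimensional. The work closest to ours is that of Kalinin and Sadovskaya \cite{KalSad:02}, who built smooth diffeomorphisms with such a measure; see also \cite{Sad:09}. They also show that the phenomenon is generic within certain sets of circle diffeomorphisms. Their examples depend on Liouville rotation numbers, and on the circle they are approximated by Morse--Smale maps, whose ergodic measures are atomic. To our knowledge, no earlier example was known to persist under perturbation.

Question \eqref{e.question} became a real issue when nonhyperbolic ergodic measures were found to exist robustly \cite{Goretal:05,KleNal:07,BocBonDia:16}. Their supports, entropies and approximation properties have since been studied in detail, for instance in \cite{BonZha:19,DiaGelSan:20,YanZha:20,CriDia:26}. D\'iaz, Yang and Zhang \cite{DiaYanZha:25} proved that they exist for every non-Anosov map in three classes of conservative partially hyperbolic diffeomorphisms. The existence of a zero exponent does not decide \eqref{e.question}: irrational rotations have zero exponent and their measures are exact dimensional.

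\subsection{Approach and ingredients}

We start from the main idea of \cite[Section 3.4]{DiaYanZha:25}. If a set is mostly expanding, then the strong unstable leaf of {\em every} center contracting periodic orbit contains a point whose orbit expands the center at a definite rate. One follows the periodic orbit, then this point, returns along a strong unstable leaf, and closes up with the shadowing lemma of Liao and Gan. This cancels a center exponent $-\chi$ by changing a fraction of order $\chi$ of the orbit. We use this mechanism in the following form: a periodic measure with small exponent can be turned into a measure with zero exponent by adding a small amount of mass, {\em without moving the mass already there} (Proposition~\ref{p.compensation}). So the geometry of the measure survives at every scale.

The new ingredient is a way of making a measure thick at one small scale $r$. In time $O(|\log r|)$ one can reach about $1/r$ different center positions on the stable manifold of a periodic orbit $q$. If the center exponent $-\chi$ of $q$ is small, these positions remain distinguishable at a scale close to $r$ for a much longer time, of order $|\log r|/\chi$. The resulting measure is weak$*$-close to the one on $q$, and it looks one-dimensional at that scale (Proposition~\ref{p.thick}). Periodic measures, on the other hand, look zero-dimensional at all small scales.

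To combine the two behaviors we replace the periodic approximation method of \cite{Goretal:05} by a category argument on a compact set of measures with zero exponent. Category arguments for invariant measures go back to \cite{Sig:70}; for their use in dimension theory see \cite{Gen:97,KalSad:02,CarCon:21}. The open sets are obtained with blenders \cite{BonDia:96,BonDia:12} and with the spawners of \cite{BocBonDia:16}.

Section~\ref{s.statements} contains the precise statements, and Section~\ref{s.construction} the proof of the criterion. Section~\ref{s.spread} gives two geometric conditions that imply its second hypothesis. Robust cycles are treated in Section~\ref{s.cycles} and minimal laminations in Section~\ref{s.minimal}.

\section{Statements of the main results}\label{s.statements}

\subsection{Preliminaries}

Throughout, $M$ is a closed Riemannian manifold and $\Leb$ is a smooth volume. A compact invariant set $K$ of $f\in\diff^1(M)$ is {\em partially hyperbolic} if it has a dominated splitting $E^s\oplus E^c\oplus E^u$ into nontrivial bundles, with $E^s$ uniformly contracted and $E^u$ uniformly expanded. {\em We always assume $\dim E^c=1$.} The strong leaves are denoted by $\cF^s$ and $\cF^u$, and $\cF^u_R(x)$ is the ball of radius $R$ in $\cF^u(x)$. Put
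\[
\varphi=\log\|Df|_{E^c}\|,\qquad S_k\varphi=\sum_{i=0}^{k-1}\varphi\circ f^i,\qquad \lambda^c(\mu)=\int\varphi\,d\mu ,
\]
and let $\|\varphi\|$ be the supremum of $|\varphi|$ on $K$. We use an adapted metric \cite{Gou:07}: there is $\theta<1$ such that, at each point of $K$,
\begin{equation}\label{e.adapted}
\|Df|_{E^s}\|<\min\{\theta,e^{\varphi}\},\qquad \|(Df|_{E^u})^{-1}\|<\min\{\theta,e^{-\varphi}\}.
\end{equation}
For a periodic orbit $\cO_q$ we write $\delta_q$ for its invariant probability and $\lambda^c(q)=\lambda^c(\delta_q)$. A {\em piece} of $W^s(\cO_q)$ or $W^u(\cO_q)$ is a subset that is compact for the topology of that manifold.

An invariant partially hyperbolic set $\Lambda$ is {\em $\cF^u$-minimal} if it is the closure of each of its strong unstable leaves. For $f$ of class $C^{1+\alpha}$, such a set is {\em mostly expanding} if $\lambda^c(\mu)>0$ for every $u$-Gibbs state $\mu$ supported on it.

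Two transitive hyperbolic sets of different indices form a {\em robust cycle} if, for all $C^1$-nearby maps, the unstable set of the continuation of each one meets the stable set of the continuation of the other.

\subsection{Main results}

\begin{theoremalph}\label{t.open}
Suppose $\dim M\ge3$. There is an open set $\cU\subset\diff^1(M)$, containing volume preserving $C^\infty$-diffeomorphisms, such that every $f\in\cU$ has an ergodic measure $\mu$ with
\[
\underline d(\mu)=0\qquad\text{and}\qquad \overline d(\mu)=1 .
\]
\end{theoremalph}

In particular $\cU$ meets the space of $C^r$-diffeomorphisms, conservative or not, in a nonempty open set for every $1\le r\le\infty$. Our measures have zero entropy and exactly one zero exponent. For such measures $1$ is the largest value of $\overline d$ allowed by \cite{LedYou:85}; see also Lemma~\ref{l.upper}.

\begin{theoremalph}\label{t.cycles}
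The conclusion of Theorem~\ref{t.open} holds on a $C^1$-open and dense subset of the set of diffeomorphisms with a robust cycle.
\end{theoremalph}

\begin{Coro}\label{c.dichotomy}
There is a $C^1$-open and dense subset of the set of $C^1$-robustly transitive diffeomorphisms in which every $f$ of class $C^{1+\alpha}$ satisfies exactly one of the following:
\begin{itemize}
\item $f$ is Anosov, and all its ergodic measures are exact dimensional;
\item $f$ has an ergodic measure $\mu$ with $\underline d(\mu)=0$ and $\overline d(\mu)=1$.
\end{itemize}
\end{Coro}

The next result needs neither perturbations nor blenders. Its first two hypotheses are those under which \cite[Theorem E]{DiaYanZha:25} provides a nonhyperbolic measure.

\begin{theoremalph}\label{t.mostly}
Let $f\in\diff^{1+\alpha}(M)$ and let $\Lambda$ be a partially hyperbolic set. Assume that
\begin{itemize}
\item $\Lambda$ is $\cF^u$-minimal and mostly expanding;
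\item $\Lambda$ contains a periodic point $p$ with $\lambda^c(p)<0$;
\item $\Lambda\cap W^s(\cO_p)$ is not contained in $\cF^s(\cO_p)$.
\end{itemize}
Then there is an ergodic measure $\mu$ with support $\Lambda$ such that $\underline d(\mu)=0<\overline d(\mu)$.
\end{theoremalph}

The third hypothesis is automatic when $\Lambda=M$. It cannot simply be removed, since $\Lambda$ could be a smooth invariant torus on which $f$ is Anosov.

\begin{Coro}\label{c.conservative}
Let $f$ be a volume preserving, accessible, partially hyperbolic $C^{1+\alpha}$-diffeomorphism with $\lambda^c(\Leb)>0$ and minimal strong unstable foliation. If some ergodic measure has negative center exponent, then $f$ has an ergodic measure of full support that is not exact dimensional.
\end{Coro}

A partially hyperbolic $C^1$-diffeomorphism is {\em blender-minimal} if both strong foliations are minimal and it has a stable and an unstable blender-horseshoe. This open class is discussed in \cite{DiaGelSan:20,YanZha:20,CriDia:26}.

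\begin{Coro}\label{c.generic}
If $f$ is blender-minimal, then the measures with full support, $\underline d=0$ and $\overline d=1$ form a residual subset of the space of its nonhyperbolic ergodic measures.
\end{Coro}

\subsection{A general criterion for measures without pointwise dimension}\label{ss.criterion}

Let $f\in\diff^1(M)$ and let $V$ be an open set such that the maximal invariant set $K$ of $\overline V$ is partially hyperbolic. Fix a periodic orbit $\cO_p\subset V$ with $\lambda^c(p)<0$. Denote by $\cP$ the set of periodic orbits in $V$ that have negative center exponent and are homoclinically related to $\cO_p$ through orbits contained in $V$. Let $H$ be the closure of their union, and set
\[
\fC=\overline{\{\delta_q:\cO_q\in\cP\}},\qquad \fC_0=\{\mu\in\fC:\lambda^c(\mu)=0\}.
\]
Any finitely many orbits of $\cP$ lie in a basic set whose periodic orbits all belong to $\cP$. Therefore $\fC$ and $\fC_0$ are compact and convex.

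The first hypothesis isolates the mechanism of \cite{DiaYanZha:25}.

\begin{Definition}[Expansion on unstable leaves]
Property {\rm(E)} holds if there is $\tau>0$ such that, for every $\cO_q\in\cP$, there are $y\in W^u(\cO_q)\cap K$, $R>0$ and a piece $\Sigma$ of $W^s(\cO_q)$ satisfying:
\begin{itemize}
\item $\liminf_{n\to\infty}\frac1nS_n\varphi(y)\ge\tau$;
\item there are points $z_n\in\cF^u_R(f^n(y))\cap\Sigma$, $n\ge0$, whose orbits all lie in one compact subset of $V$.
\end{itemize}
\end{Definition}

The second one counts the center positions that can be reached in a given time.

\begin{Definition}[Spreading along the center]
Let $d\in(0,1]$. Property {\rm(W$_d$)} holds if there is an integer $A\ge1$ such that, for every $\cO_q\in\cP$ with $\chi=-\lambda^c(q)<1/A$, there are $C>0$ and finite sets $Y_n$, for all large $n$, satisfying:
\begin{itemize}
\item[\rm(W1)] the sets $Y_n$ lie in one piece of $W^s(\cO_q)$, the sets $f^{-An}(Y_n)$ lie in one piece of $W^u(\cO_p)$, and their orbits lie in one compact subset of $V$;
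\item[\rm(W2)] $\#Y_n\ge e^{dn}/C$;
\item[\rm(W3)] $\operatorname{dist}(f^k(y),f^k(y'))\ge e^{-n-2\chi k}/C$ for all distinct $y,y'\in Y_n$ and all $An\le k\le n/\chi$.
\end{itemize}
\end{Definition}

It is essential that $\tau$ and $A$ do not depend on $q$. All the other data may.

\begin{theoremalph}\label{t.criterion}
Assume {\rm(E)} and {\rm(W$_d$)}. Then $\fC_0$ is nonempty, and every measure $\mu$ in a residual subset of $\fC_0$ is ergodic, has zero entropy and support $H$, and satisfies
\[
\underline d(\mu)=0\qquad\text{and}\qquad d\le\overline d(\mu)\le1 .
\]
\end{theoremalph}

Our method gives no information on surface diffeomorphisms, and it only produces measures of zero entropy. The second limitation suggests a further problem.

\begin{Question}
Is there an open set of smooth diffeomorphisms each having an ergodic measure of positive entropy that is not exact dimensional?
\end{Question}

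\section{Construction of the measures: Proof of Theorem~\ref{t.criterion}}\label{s.construction}

We keep the setting of Section~\ref{ss.criterion}. Two standard tools are recalled in Section~\ref{ss.tools}. Sections~\ref{ss.compensation} and~\ref{ss.thick} contain the two constructions, Section~\ref{ss.upper} the upper bound, and Section~\ref{ss.end} the category argument.

On each orbit $\cO_q\in\cP$ we choose the base point $q$ so that
\begin{equation}\label{e.base}
S_k\varphi(q)\le\lambda^c(q)\,k\qquad\text{for all }k\ge1 .
\end{equation}
Such a point is found by maximizing the periodic sequence $S_k\varphi-\lambda^c(q)k$ along the orbit.

\subsection{Shadowing and cones}\label{ss.tools}

\begin{Lemma}\label{l.closing}
Given $\cO_q\in\cP$, a compact set $Q\subset V$ and $\lambda<0$, there are $L,\rho_0>0$ with the following property. Let $\rho\le\rho_0$, and let $x\in K$ and $\ell\ge1$ be such that
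\begin{itemize}
\item $x,\dots,f^\ell(x)$ belong to $Q$, and both $x$ and $f^\ell(x)$ are $\rho$-close to $q$;
\item $S_k\varphi(x)\le\lambda k$ for $1\le k\le\ell$.
\end{itemize}
Then there is $z=f^\ell(z)$ with $\cO_z\in\cP$ and $\operatorname{dist}(f^k(z),f^k(x))\le L\rho$ for $0\le k\le\ell$.
\end{Lemma}

\begin{proof}
The point $z$ is given by the shadowing lemma of Liao and Gan \cite[Theorem 1.1]{Gan:02}, applied to the splitting $(E^s\oplus E^c)\oplus E^u$ as in \cite[Section 3.2]{DiaYanZha:25}. If $\rho_0$ is small, then $\cO_z\subset V$ and $S_k\varphi(z)\le\lambda k/2$ for all $k\ge1$. So $z$ has local stable and unstable manifolds of a size that depends only on $\lambda$. They cross those of $q$ at points $O(\rho)$-close to $z$. The orbits of these points stay $O(\rho)$-close to $\cO_z\cup\cO_q$, hence in $V$.
\end{proof}

Extend the three bundles and $\varphi$ continuously to a neighborhood of $K$. For nearby points $x,y$ write $v_k=\exp_{f^k(x)}^{-1}(f^k(y))=v_k^s+v_k^c+v_k^u$, and put $|v_k|_{cu}=\max\{|v_k^c|,|v_k^u|\}$.

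\begin{Lemma}\label{l.cones}
For each $\e>0$ there is $\delta(\e)>0$ such that the following holds for as long as the forward orbits of $x$ and $y$ stay $\delta(\e)$-close to $K$ and to each other.
\begin{itemize}
\item[\rm(a)] If $|v_0^s|\le|v_0|_{cu}$, then $|v_k^s|\le|v_k|_{cu}$ and $|v_k|_{cu}\ge e^{S_k\varphi(x)-\e k}|v_0|_{cu}$.
\item[\rm(b)] If $v_0^u$ is the largest component of $v_0$, then $v_k^u$ is the largest component of $v_k$ and $|v_k^u|\ge\theta^{-k}|v_0^u|$.
\end{itemize}
The analogue of {\rm(b)} holds for $f^{-1}$ and the stable component.
\end{Lemma}

\begin{proof}
We have $v_{k+1}=Df(v_k)+o(|v_k|)$ uniformly as $\delta\to0$, and the extended splitting is almost invariant near $K$. Both statements follow by induction from the strict inequalities \eqref{e.adapted}.
\end{proof}

\subsection{Cancelling the center exponent}\label{ss.compensation}

\begin{Proposition}\label{p.compensation}
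Assume {\rm(E)}. For every $\cO_q\in\cP$ there is $\mu\in\fC_0$ such that
\[
\mu\ge\Big(1-\frac{|\lambda^c(q)|}{\tau}\Big)\,\delta_q .
\]
\end{Proposition}

\begin{proof}
Let $\chi=-\lambda^c(q)$, take $y$ and $(z_n)$ from (E), and write $s_n=S_n\varphi(y)$. Then $(\tau-o(1))n\le s_n\le\|\varphi\|n$. There are infinitely many $n$ with $s_n\ge s_k$ for all $0\le k\le n$, and we consider only those.

Put $w_n=f^{-n}(z_n)$. Since $z_n\in\cF^u_R(f^n(y))$, the distance from $f^k(w_n)$ to $f^k(y)$ is $O(\theta^{n-k})$ for $k\le n$. Hence $w_n\to y$ in $W^u(\cO_q)$ and, by the continuity of $\varphi$,
\begin{equation}\label{e.compare}
\max_{k\le n}|S_k\varphi(w_n)-s_k|=o(n).
\end{equation}
Fix $\eta\in(0,1)$. Choose integers
\[
m_n=(1+\eta)s_n/\chi+O(1),\qquad j_n=\sqrt n+O(1),
\]
such that both $x_n=f^{-m_n}(w_n)$ and $f^{j_n}(z_n)$ converge to the base point $q$. We close the segment of the orbit of $x_n$ of length $\ell_n=m_n+n+j_n$. Note that $m_n$, $\ell_n$ and $s_n$ are all comparable to $n$.

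The backward orbits of the points $w_n$ converge to $\cO_q$ uniformly in $n$. By \eqref{e.base} there is $m_0$, independent of $n$, such that $S_k\varphi(x_n)\le-\chi k/2$ for $k\le m_n-m_0$. Also $S_{m_n}\varphi(x_n)=-\chi m_n+o(n)$. For $m_n-m_0<k\le\ell_n$, the choice of $n$ and \eqref{e.compare} give
\[
S_k\varphi(x_n)\le-\chi m_n+s_n+o(n)=-\eta s_n+o(n),
\]
with equality for $k=\ell_n$. So there is $\lambda<0$, independent of $n$, such that $S_k\varphi(x_n)\le\lambda k$ for $1\le k\le\ell_n$ and all large $n$.

Lemma~\ref{l.closing} yields orbits of $\cP$ that shadow these segments with an error tending to zero. Let $\mu_\eta\in\fC$ be a limit of their measures. We have
\[
\frac{m_n}{\ell_n}\ge1-\frac{n+j_n}{m_n}\ge1-\frac\chi\tau-o(1),\qquad \frac{\eta s_n}{\ell_n}\le\eta\chi+o(1).
\]
Thus $\mu_\eta\ge(1-\chi/\tau)\delta_q$ and $-\eta\chi\le\lambda^c(\mu_\eta)\le0$. Any limit of $\mu_\eta$ as $\eta\to0$ has the required properties.
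\end{proof}

\subsection{Measures that are thick at one scale}\label{ss.thick}

\begin{Proposition}\label{p.thick}
Assume {\rm(E)} and {\rm(W$_d$)}, and let $0<s<d$ and $\eta>0$. There is $\chi_0>0$ such that, for every $\cO_q\in\cP$ with $|\lambda^c(q)|<\chi_0$, there are $\mu_n\in\fC_0$, positive measures $\mu_n'\le\mu_n$ and radii $r_n\to0$ satisfying:
\begin{itemize}
\item $\mu_n'(M)>1-\eta$ and $\mu_n'/\mu_n'(M)\to\delta_q$;
\item $\mu_n'(B(x,r_n))\le r_n^{\,s}$ for every $x\in M$.
\end{itemize}
\end{Proposition}

\begin{proof}
Fix $\e\in(0,1/2)$ with $s(1+3\e)<d$, and let $a=-\lambda^c(p)$. After increasing $\theta<1$, the pieces of $W^s(\cO_p)$ and of $W^u(\cO_p)$ approach $\cO_p$ at rate $O(\theta^k)$ under $f^k$ and $f^{-k}$, respectively. Choose an integer $B$ with
\[
B\ge4A\|\varphi\|/a,\qquad\theta^B\le e^{-6},
\]
and put $D=A+2B+1$. Observe that $B\ge4A$, and that none of these constants depends on $q$.

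Let $\cO_q\in\cP$ have $\chi=-\lambda^c(q)$ small, let $Y_n$ be given by (W$_d$), and set
\[
T=\lfloor\e n/\chi\rfloor .
\]
Below, $n$ is large, and $O(1)$ stands for a quantity bounded uniformly in $n$ and $y\in Y_n$; the bound may depend on $q$.

\medskip\noindent{\em Step 1: homoclinic orbits.}
Take $\rho>0$ so small that the closed $2\rho$-neighborhood of the compact set in (W1) lies in $V$, and that $\varphi$ varies by less than $\chi/4$ between points of $K$ at distance at most $2\rho$. For each $q'\in\cO_q$, the disc $\cF^u_\rho(q')$ meets $W^s(\cO_p)$ transversely at a point whose orbit lies in $V$. Let $\Sigma_p$ be a union of small discs of $W^s(\cO_p)$ around these points, with forward orbit in $V$.

For $y\in Y_n$ the point $f^T(y)$ is close to $\cO_q$. Hence $\cF^u_{2\rho}(f^T(y))$ meets $\Sigma_p$ at a point, which we write as $f^T(x_y)$. Then
\begin{equation}\label{e.xy}
\operatorname{dist}(f^k(x_y),f^k(y))\le2\rho\,\theta^{T-k}\qquad\text{for all }k\le T .
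\end{equation}
The points $x_y$ are homoclinic to $\cO_p$, and their orbits lie in a compact subset of $V$ that does not depend on $n$.

\medskip\noindent{\em Step 2: closing.}
Consider the segment of the orbit of $x_y$ from time $-(A+B)n+O(1)$ to time $T+Bn+O(1)$, where the bounded terms are chosen so that both ends are near the base point $p$. By (W1) and the choice of $B$, both ends are $e^{-5n}$-close to $p$. The length $\ell_y$ of the segment lies in $[T,T+Dn]$. We split it into four consecutive parts and estimate the sums of $\varphi$.
\begin{itemize}
\item The first $Bn-O(1)$ iterates are close to $\cO_p$. By \eqref{e.base}, the first $j$ of them contribute at most $-aj/2$.
\item The next $An+O(1)$ iterates lead up to time $0$. Any number of them contribute at most $\|\varphi\|An+O(1)\le aBn/4+O(1)$.
\item The first $j$ of the next $T$ iterates contribute between $-3\chi j/2-O(1)$ and $-\chi j/2+O(1)$. This follows from (W1), \eqref{e.xy} and the choice of $\rho$.
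\item The first $j$ of the remaining iterates contribute at most $-aj/2+O(1)$, since they follow the orbit of $\Sigma_p$.
\end{itemize}
The first two parts have total length at most $5Bn/4+O(1)$, and throughout the second one the accumulated sum is at most $-aBn/4+O(1)$. Consequently, every initial sum of $k$ terms is at most $\lambda k$, where $\lambda=-\min\{\chi/2,a/10\}$.

By Lemma~\ref{l.closing}, the segment is shadowed with error $Le^{-5n}$ by an orbit $\cO_{z_y}\in\cP$, where $L$ does not depend on $n$. We label this orbit so that $f^k(z_y)$ shadows $f^k(x_y)$. The estimates above also give
\begin{equation}\label{e.exponent}
|\lambda^c(z_y)|\le\frac{3\chi T/2+\|\varphi\|Dn}{T}+o(1)\le C_1\chi,\qquad C_1=2+2D\|\varphi\|/\e .
\end{equation}

\medskip\noindent{\em Step 3: counting.}
Let $I$ be the set of integers in $[An,T-Bn]$. For $k\in I$, \eqref{e.xy} gives
\begin{equation}\label{e.zy}
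\operatorname{dist}(f^k(z_y),f^k(y))\le Le^{-5n}+2\rho\,\theta^{Bn}\le e^{-4n}.
\end{equation}
By (W3), for a fixed $k\in I$ the points $f^k(y)$, $y\in Y_n$, are $e^{-(1+2\e)n}/C$-separated. Put $r_n=e^{-(1+3\e)n}$. By \eqref{e.zy}, a ball of radius $r_n$ contains $f^k(z_y)$ for at most one $y$. Define
\[
\sigma_n=\frac1{\#Y_n\,(T+Dn)}\sum_{y\in Y_n}\sum_{k\in I}\operatorname{Dirac}\big(f^k(z_y)\big)\ \le\ \frac1{\#Y_n}\sum_{y\in Y_n}\delta_{z_y}.
\]
Using (W2), we get
\[
\sigma_n(B(x,r_n))\le\frac1{\#Y_n}\le Ce^{-dn}\le r_n^{\,s},\qquad
\sigma_n(M)\ge\frac{T-Dn}{T+Dn}\ge1-\frac{4D\chi}\e .
\]
Moreover $\sigma_n/\sigma_n(M)\to\delta_q$, by \eqref{e.zy} and because the sets $Y_n$ lie in one piece of $W^s(\cO_q)$.

Finally, apply Proposition~\ref{p.compensation} to each orbit $\cO_{z_y}$, and let $\mu_n$ be the average over $y\in Y_n$ of the resulting measures. By convexity $\mu_n\in\fC_0$. By \eqref{e.exponent},
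\[
\mu_n\ge\mu_n':=(1-C_1\chi/\tau)\,\sigma_n .
\]
Since $C_1$, $D$, $\e$ and $\tau$ do not depend on $q$, the mass of $\mu_n'$ exceeds $1-\eta$ once $\chi$ is smaller than some $\chi_0$.
\end{proof}

\subsection{An upper bound}\label{ss.upper}

For $C^2$ maps, the next bound is a case of \cite{LedYou:85}. We include a proof because our maps are only $C^1$; compare \cite{Ton:26}.

\begin{Lemma}\label{l.upper}
If $\mu$ is an ergodic measure on $K$ with $\underline d(\mu)=0$, then $\mu$ has zero entropy and $\overline d(\mu)\le1$.
\end{Lemma}

\begin{proof}
Let $\kappa>1$ be a Lipschitz constant of $f$. The Bowen ball of length $n$ and radius $\delta$ at $x$ contains $B(x,\delta\kappa^{-n})$. The Brin--Katok formula \cite{BriKat:83} then gives $h_\mu(f)\le\underline d(\mu)\log\kappa=0$.

Let $\xi$ be a finite measurable partition of $K$ of small diameter, and let $\xi_n=\bigvee_{|k|\le n}f^k\xi$. If $x,y$ lie in one atom of $\xi_n$, Lemma~\ref{l.cones}(b) shows that either $\operatorname{dist}(x,y)<r_n:=C\theta^n$, or the center component of $\exp_x^{-1}(y)$ is the largest one. In a chart, an $r_n$-separated subset of an atom therefore projects to an $r_n/C'$-separated subset of a bounded interval of the center axis. So each atom is covered by $O(1/r_n)$ balls of radius $r_n$.

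Fix $\e>0$, and let $X_n$ be the union of the atoms of $\xi_n$ of measure at least $e^{-\e n}$. By the two-sided Shannon--McMillan--Breiman theorem \cite{OrnWei:83}, almost every point lies in $X_n$ for all large $n$. The set $X_n$ is covered by $O(e^{\e n}/r_n)$ balls of radius $r_n$. Hence
\[
\mu\big\{x\in X_n:\mu(B(x,2r_n))<r_ne^{-2\e n}\big\}=O(e^{-\e n}).
\]
The Borel--Cantelli lemma gives $\overline d(\mu)\le1+2\e/|\log\theta|$, and $\e$ is arbitrary.
\end{proof}

\subsection{End of the proof of Theorem~\ref{t.criterion}}\label{ss.end}

Proposition~\ref{p.compensation} shows that $\fC_0\ne\emptyset$. Every $\mu_0\in\fC_0$ is a limit of measures $\delta_{q_j}$ with $\cO_{q_j}\in\cP$, and necessarily $\lambda^c(q_j)\to0$. The same proposition then shows that, for every $t>0$,
\begin{equation}\label{e.dense}
\{\mu\in\fC_0:\mu\ge(1-t)\delta_q\text{ for some }\cO_q\in\cP\}\quad\text{is dense in }\fC_0 .
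\end{equation}

Choose a continuous function $\beta\colon[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and let
\[
b_r(x,\mu)=\int\beta\big(\operatorname{dist}(x,y)/r\big)\,d\mu(y).
\]
Then $\mu(B(x,r))\le b_r(x,\mu)\le\mu(B(x,2r))$, and $b_r$ is continuous in $(x,\mu)$. It follows that $\mu\{b_r(\cdot,\mu)<c\}$ and $\mu\{b_r(\cdot,\mu)>c\}$ are lower semicontinuous functions of $\mu$.

Let $\eta>0$ and $0<s<d$. Let $\psi$ be a continuous function, and let $U$ be an open set that meets $H$. Each of the following conditions defines an open subset of $\fC_0$:
\begin{itemize}
\item[(i)] $\int\big|\frac1NS_N\psi-\int\psi\,d\mu\big|\,d\mu<\eta$ for some $N\ge1$;
\item[(ii)] $\mu\{x:b_r(x,\mu)>r^\eta\}>1-\eta$ for some $r<\eta$;
\item[(iii)] $\mu\{x:b_r(x,\mu)<r^s\}>1-\eta$ for some $r<\eta$;
\item[(iv)] $\mu(U)>0$.
\end{itemize}
We check that these sets are dense.

Suppose $\mu\ge(1-t)\delta_q$, and let $N$ be the period of $q$. The integral in (i) is at most $4t\sup|\psi|$. At the points of $\cO_q$ we have $b_r\ge(1-t)/N$, which exceeds $r^\eta$ for small $r$. So (i) and (ii) hold when $t$ is small, and they are dense by \eqref{e.dense}.

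For (iii), fix $\mu_0\in\fC_0$, $s'\in(s,d)$ and $\eta'<\eta/2$. Take $\cO_q\in\cP$ with $\delta_q$ so close to $\mu_0$ that Proposition~\ref{p.thick} applies with $s'$ and $\eta'$. If $\eta'$ is small and $n$ is large, the measure $\mu_n$ given there is close to $\mu_0$. With $r=r_n/2$, the symmetry of the kernel gives
\[
\int b_r(x,\mu_n)\,d\mu_n'(x)=\int b_r(y,\mu_n')\,d\mu_n(y)\le(2r)^{s'}.
\]
By Markov's inequality, $\mu_n'\{b_r(\cdot,\mu_n)\ge r^s\}\le2r^{s'-s}$, which tends to zero. Hence $\mu_n$ satisfies (iii) for large $n$.

For (iv), take $\cO_{q'}\in\cP$ meeting $U$ and a small $t>0$. By convexity, $(1-t)\mu_0+t\delta_{q'}$ is a limit of measures $\delta_q$ with $\cO_q\in\cP$. So there is an orbit $\cO_q\in\cP$ that meets $U$ and whose measure is close to $\mu_0$. Proposition~\ref{p.compensation} applied to it gives a measure close to $\mu_0$ satisfying (iv).

Now intersect countably many of these sets: let $\eta\to0$ and $s\to d$ along sequences, let $\psi$ run over a dense sequence of functions, and let $U$ run over the sets of a countable basis that meet $H$. This gives a residual subset of $\fC_0$. Let $\mu$ belong to it.

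By (i), the conditional expectation of each $\psi$ on the invariant sets is constant, so $\mu$ is ergodic. By (iv), its support is $H$. By (ii) and Fatou's lemma, almost every $x$ satisfies $\mu(B(x,2r))>r^\eta$ for a sequence of pairs $(r,\eta)\to(0,0)$, so $\underline d(\mu)=0$. In the same way, (iii) gives $\overline d(\mu)\ge s$ for every $s<d$. Lemma~\ref{l.upper} provides the remaining assertions. \qed

\section{Spreading along the center}\label{s.spread}

We remain in the setting of Section~\ref{ss.criterion}. We show that one homoclinic orbit off the strong stable manifold gives (W$_d$) for some $d>0$, and that a blender gives (W$_1$). In both proofs we use that, on any piece of $W^s(\cO_q)$ and for $k$ large,
\begin{equation}\label{e.piece}
S_k\varphi\ge-\tfrac32\chi k-O(1),\qquad\chi=-\lambda^c(q).
\end{equation}

\subsection{One homoclinic orbit}

\begin{Proposition}\label{p.positive}
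If $\cO_p$ has a homoclinic point $b\notin\cF^s(\cO_p)$ whose orbit lies in $V$, then {\rm(W$_d$)} holds for some $d>0$.
\end{Proposition}

\begin{proof}
Since $b\notin\cF^s(\cO_p)$, its forward orbit approaches $\cO_p$ tangentially to the center direction. Let $\delta=\delta(1)$ be given by Lemma~\ref{l.cones}. Replacing $b$ by an iterate, we may assume that $b\in W^s(p)$, that its forward orbit stays $\delta/10$-close to that of $p$, and that the center component of $v=\exp_p^{-1}(b)$ is at least ten times the other two.

Let block $1$ be a long segment of the orbit of $b$ that contains $b$ and begins and ends very close to $p$. Let block $0$ be a longer segment of the orbit of $p$ from $p$ to $p$, of length $N$. For a word $w\in\{0,1\}^m$, concatenate the corresponding blocks so that the last one ends at time $0$, and complete the sequence on both sides with the orbit of $p$. The closure of the orbit of $b$ is a hyperbolic set. So, if block $1$ is long enough, this pseudo-orbit is shadowed by the orbit of a point $x_w$ with an error much smaller than $|v|$, and that orbit stays in a fixed compact subset of $V$. We have $x_w\in W^s_{\rm loc}(p)$ and $f^{-mN}(x_w)\in W^u_{\rm loc}(\cO_p)$. So far nothing depends on $q$.

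Let $\cO_q\in\cP$ and $\chi=-\lambda^c(q)$. Fix $\rho$ much smaller than $|v|$ and than the distance from that compact set to $\partial V$. Choose a point of $\cF^u_\rho(p)\cap W^s(\cO_q)$ whose orbit lies in $V$. Around it take a disc $\Sigma\subset W^s(\cO_q)$ so small that its forward images lie in $V$, are $\delta(\chi/2)$-close to $K$, and have diameter less than $\delta(\chi/2)$. There is a multiple $J$ of the period of $p$, depending on $q$ but not on $w$ or $m$, such that $\cF^u_{2\rho}(f^J(x_w))$ meets $\Sigma$ at a point $y_w$. The backward orbit of $y_w$ is $2\rho$-close to that of $f^J(x_w)$.

Let $w\ne w'$ and consider the last letter at which they differ. At some time during that block, one of the orbits of $y_w$ and $y_{w'}$ is near $b$ and the other is near $p$, with errors much smaller than $|v|$. Their difference then satisfies the hypothesis of Lemma~\ref{l.cones}(a) and has size at least $|v|/2$. From that time on the two orbits stay $\delta$-close, and they reach $\Sigma$ after at most $mN+J$ iterates. Apply Lemma~\ref{l.cones}(a) with $\e=1$ up to $\Sigma$, and with $\e=\chi/2$ afterwards. Together with \eqref{e.piece}, this gives
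\[
\operatorname{dist}(f^k(y_w),f^k(y_{w'}))\ge C^{-1}e^{-(\|\varphi\|+1)mN-2\chi k}\qquad\text{for all }k\ge0,
\]
where $C$ does not depend on $m$. Take $m=\lfloor n/((\|\varphi\|+1)N)\rfloor$ and $Y_n=\{y_w:w\in\{0,1\}^m\}$. Then (W$_d$) holds with $A=2$ and $d=\log2/((\|\varphi\|+1)N)$.
\end{proof}

\subsection{Blenders}

We only need the following property of blenders. It holds for a stable blender-horseshoe and a periodic point $p$ in it \cite[Section 3.2]{BonDia:12}.

\begin{Definition}\label{d.blender}
A basic set $\Gamma\subset V$ containing $\cO_p$ is a {\em stable blender for $p$} if there are $R>0$, a compact set $Q\subset V$, and a $C^1$-open set $\cS$ of embedded discs of dimension $\dim E^s$, such that:
\begin{itemize}
\item every disc of $\cS$ contains a point of $W^u_R(\Gamma)$ whose backward orbit lies in $Q$;
\item some disc of $\cS$ lies in a strong stable leaf inside $W^s(\cO_p)$, and its forward orbit lies in $V$.
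\end{itemize}
\end{Definition}

\begin{Proposition}\label{p.one}
If there is a stable blender for $p$, then {\rm(W$_1$)} holds.
\end{Proposition}

\begin{proof}
We use two standard facts about the basic set $\Gamma$. First, there is a piece $\Delta$ of $W^u(\cO_p)$ such that the local stable manifold of each point of $\Gamma$ meets $\Delta\cap\Gamma$. Second, there is $c>0$ such that, if $\gamma,\gamma'\in\Gamma$ and $f^{-m}(\gamma')\in W^s_{\rm loc}(f^{-m}(\gamma))$, then $W^u_{R+1}(\gamma')$ passes within $O(e^{-cm})$ of every point of $W^u_R(\gamma)$. Choose an integer $A$ with $cA\ge4$ and $\theta^A\le e^{-4}$.

Let $\cO_q\in\cP$ with $\chi=-\lambda^c(q)<1/A$. By the inclination lemma, $W^s(\cO_q)$ contains discs, with forward orbit in $V$, that converge to a neighborhood in $W^s(\cO_p)$ of the disc in the second item of Definition~\ref{d.blender}. Strong stable discs depend continuously on the point, among points whose forward orbit lies in $V$. As $\cS$ is open, we obtain:
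\begin{itemize}
\item a compact disc $\Sigma\subset W^s(\cO_q)$ with forward orbit in $V$;
\item a short compact arc $J\subset\Sigma$ transverse to the strong stable leaves;
\item for each $x\in J$, a strong stable disc $S_x\in\cS$ through $x$, lying in $\Sigma$ at a definite distance from $\partial\Sigma$.
\end{itemize}

After a fixed number of iterates, the image of $J$ is close to $\cO_q$ and almost tangent to the center direction. If $J$ is short enough, Lemma~\ref{l.cones}(a) with $\e=\chi/2$ and \eqref{e.piece} give
\begin{equation}\label{e.arc}
\operatorname{dist}(f^k(x),f^k(x'))\ge C^{-1}e^{-2\chi k}\operatorname{dist}(x,x')\qquad\text{for }x,x'\in J,\ k\ge0 .
\end{equation}
Choose an $e^{-n}$-separated set $X_n\subset J$ with at least $e^n/C$ points.

For $x\in X_n$, the disc $S_x$ contains a point $\hat x\in W^u_R(\gamma)$, for some $\gamma\in\Gamma$, whose backward orbit lies in $Q$. Take $\gamma'\in\Gamma$ with $f^{-An}(\gamma')\in\Delta\cap W^s_{\rm loc}(f^{-An}(\gamma))$. The unstable manifold of $\gamma'$ passes within $O(e^{-4n})$ of $\hat x$ and is uniformly transverse to $\Sigma$. So it meets $\Sigma$ at a point $y_x$ with $\operatorname{dist}(y_x,\hat x)=O(e^{-4n})$. Let $Y_n=\{y_x:x\in X_n\}$.

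The backward orbit of $y_x$ is close to that of $\hat x$ for a bounded number of iterates, and afterwards it is close to $\Gamma$. Also $f^{-An}(y_x)$ lies in the local unstable manifold of a point of $\Delta$. This proves (W1).

The maps $f^k|_\Sigma$, $k\ge0$, are uniformly Lipschitz, and $\hat x$ lies on the strong stable disc of $x$. Thus, for $k\ge An$,
\[
\operatorname{dist}(f^k(y_x),f^k(x))=O(e^{-4n})+O(\theta^k)=O(e^{-4n}).
\]
For $k\le n/\chi$, the lower bound that \eqref{e.arc} gives for distinct points of $X_n$ is $C^{-1}e^{-n-2\chi k}\ge C^{-1}e^{-3n}$, so this error is negligible. This proves (W3). In particular the points $y_x$ are distinct, and (W2) holds with $d=1$.
\end{proof}

\section{Robust cycles: Proofs of Theorems~\ref{t.open} and~\ref{t.cycles}}\label{s.cycles}

We first verify the criterion near an affine model, and then recall why this model appears near every robust cycle.

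\subsection{An affine model}

Consider an embedded cube $\mathbf C=[-1,1]^s\times[-3,3]\times[-1,1]^u$ with $s,u\ge1$. A {\em leg} of a diffeomorphism $f_0$ is a set $L_i=[-1,1]^s\times[-3,3]\times I_i^u$ whose first return to $\mathbf C$, after $n_i$ iterates, has the form
\begin{equation}\label{e.leg}
f_0^{n_i}(x^s,t,x^u)=(A_i^s(x^s),\,g_i(t),\,A_i^u(x^u)).
\end{equation}
Here $A_i^s$ and $(A_i^u)^{-1}$ are affine contractions sending the corresponding cubes into their interiors, and $I^u_i=(A_i^u)^{-1}([-1,1]^u)$. We say that $f_0$ {\em contains the model} if it has four disjoint legs with
\[
g_{1}(t)=1+\kappa(t-1),\qquad g_{2}(t)=-1+\kappa(t+1),
\]
\[
g_{3}(t)=2+\kappa^{-1}(t-2),\qquad g_{4}(t)=-2+\kappa^{-1}(t+2),
\]
where $\kappa\in(9/10,1)$ is larger than the norms of the linear parts of all the maps $A_i^s$ and $(A_i^u)^{-1}$. For $i=3,4$, formula \eqref{e.leg} is read in a chart containing a slightly longer cube.

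\begin{Proposition}\label{p.model}
If $f_0$ contains the model, then every $f$ in a $C^1$-neighborhood of $f_0$ satisfies {\rm(E)} and {\rm(W$_1$)} for suitable $V$ and $p$.
\end{Proposition}

\begin{proof}
Let $V$ be a small neighborhood of $\bigcup_i\bigcup_{0\le j<n_i}f_0^j(L_i)$. For $f$ near $f_0$, the maximal invariant set of $\overline V$ is partially hyperbolic, and in $\mathbf C$ its bundles are close to the coordinate directions. Write $F$ for the return map of $f$ on the legs. Let $\Gamma$ be the basic set of the orbits that use only $L_1$ and $L_2$, and let $p\in\Gamma$ be the fixed point of $F$ in $L_1$. Its center coordinate is close to $1$. Its local stable manifold is an almost flat graph over $[-1,1]^s\times[-3,3]$.

Fix $\alpha>0$ much smaller than $1-\kappa$. Let $\cD$ be the set of graphs over $[-1,1]^u$ in $\mathbf C$, of slope less than $\alpha$, whose center coordinate at $x^u=0$ lies in $(-3/2,3/2)$. Define $\cS$ in the same way, with graphs over $[-1,1]^s$ and the interval $(-1/2,1/2)$. Observe that
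\[
g_3([0,\tfrac32])\cup g_4([-\tfrac32,0])\subset(-\tfrac32,\tfrac32),\qquad
g_1^{-1}([0,\tfrac12])\cup g_2^{-1}([-\tfrac12,0])\subset(-\tfrac12,\tfrac12),
\]
with a margin of at least $(1-\kappa)/2$. The model strictly reduces the slopes of the graphs in $\cD$, and its inverse those of the graphs in $\cS$. So, for $f$ close enough to $f_0$:
\begin{itemize}
\item[(a)] each disc of $\cD$ contains a disc in $L_3$ or $L_4$ whose image by $F$ belongs to $\cD$;
\item[(b)] each disc of $\cS$ contains a disc in $F(L_1)$ or $F(L_2)$ whose preimage by $F$ belongs to $\cS$.
\end{itemize}

Iterating (b), every disc of $\cS$ contains a point whose backward orbit uses only $L_1$ and $L_2$, and which therefore lies in a local unstable manifold of $\Gamma$. The strong stable disc in $W^s_{\rm loc}(p)$ with center coordinate $0$ belongs to $\cS$. Hence $\Gamma$ is a stable blender for $p$, and Proposition~\ref{p.one} gives (W$_1$).

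To prove (E), let $\cO_q\in\cP$. We have $W^u_{\rm loc}(p)\in\cD$. By the inclination lemma, $W^u(\cO_q)$ contains a disc $D_0\in\cD$ with backward orbit in $V$. Similarly, $W^s(\cO_q)$ contains a disc $\Sigma$, with forward orbit in $V$, so close to $W^s_{\rm loc}(p)$ that it meets every disc of $\cD$. Iterating (a), we find discs $D_k\in\cD$ with
\[
F^{-1}(D_{k+1})\subset D_k\cap(L_3\cup L_4),
\]
and a point $y\in D_0$ with $F^k(y)\in D_k$ for all $k\ge0$. Each return of $y$ expands the center direction by at least $\kappa^{-1/2}$. So the first item of (E) holds with $\tau=|\log\kappa|/(2\max_in_i)$.

At the $k$-th return time $n$ of $y$, take $z_n\in D_k\cap\Sigma$. At the other times take the appropriate backward iterate of the next such point, and enlarge $\Sigma$ by finitely many of its preimages. The orbit of $z_n$ lies in the union of the backward orbit of $D_0$, the iterates of the legs up to their return, and the forward orbit of the original disc $\Sigma$. The closure of this union is a compact subset of $V$. This proves (E).
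\end{proof}

\subsection{Proof of Theorem~\ref{t.open}}

Take $s=1$, $u=\dim M-2$ and all $n_i=1$. Let the linear part of each $A_i^u$ be $5\,\mathrm{Id}$, and choose the slope of $A_i^s$ so that \eqref{e.leg} has Jacobian one. The translations can be chosen so that the four legs are disjoint and so are their images. These four affine maps extend to a compactly supported volume preserving $C^\infty$-diffeomorphism of $\mathbb R^{\dim M}$, by isotopy extension and Moser's theorem. Rescale it and place it in a chart of $M$ in which $\Leb$ is the standard volume. The resulting map contains the model. Proposition~\ref{p.model} and Theorem~\ref{t.criterion} conclude the proof. \qed

\subsection{Proofs of Theorem~\ref{t.cycles} and Corollary~\ref{c.dichotomy}}

A {\em spawner} \cite[Definition 5.1]{BocBonDia:16} is a cube with three disjoint legs as in \eqref{e.leg}, for which every $g_i$ is the identity.

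\begin{Theorem}[{\cite[Section 1.2 and Proposition 5.2]{BocBonDia:16}}]\label{t.spawner}
Every diffeomorphism with a robust cycle is $C^1$-approximated by diffeomorphisms with a spawner.
\end{Theorem}

Let $f$ have a spawner. Take its first leg as a new cube. The orbits that leave this leg, visit the other two according to a given finite word, and then come back, define a leg of the new cube. Its center map is again the identity. We thus have a cube with four disjoint legs of this kind. Rescale the center coordinate so that it ranges over $[-4,4]$.

As $\kappa\to1$, the four maps $g_i$ of the model converge to the identity. Using fixed cut-off functions, we get diffeomorphisms $h_\kappa\to\mathrm{id}$ in the $C^1$-topology, supported in a small neighborhood of the legs, that act as $(x^s,t,x^u)\mapsto(x^s,g_i(t),x^u)$ on the part of the $i$-th leg where $|t|\le3$. This neighborhood can be taken disjoint from the intermediate iterates of the legs. So $f\circ h_\kappa$ contains the model for $\kappa$ close to $1$.

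By Theorem~\ref{t.spawner}, the open sets of Proposition~\ref{p.model} accumulate on every diffeomorphism with a robust cycle. Theorem~\ref{t.criterion} applies on their union, which proves Theorem~\ref{t.cycles}. \qed

\medskip

Among robustly transitive diffeomorphisms, those that are Anosov or have a robust cycle contain an open and dense set \cite[Section 1.1]{BocBonDia:16}. All the ergodic measures of a $C^{1+\alpha}$ Anosov diffeomorphism are exact dimensional \cite{BarPesSch:99}. Corollary~\ref{c.dichotomy} now follows from Theorem~\ref{t.cycles}. \qed

\section{Minimal laminations: Proofs of Theorem~\ref{t.mostly} and Corollaries~\ref{c.conservative} and~\ref{c.generic}}\label{s.minimal}

\subsection{Proof of Theorem~\ref{t.mostly}}

Let $V$ be a small neighborhood of $\Lambda$. Every orbit of $\cP$ lies in the closure of $W^u(\cO_p)=\cF^u(\cO_p)$, hence in $\Lambda$. The homoclinic class of $p$ equals $\Lambda$ \cite[Section 3.4]{DiaYanZha:25}, and all the homoclinic orbits of $\cO_p$ lie in $\Lambda\subset V$. So $H=\Lambda$.

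We check (E). The $u$-Gibbs states on $\Lambda$ form a compact set, so the minimum $\tau$ of $\lambda^c$ over them is positive. Let $\cO_q\in\cP$. For Lebesgue almost every $y\in\cF^u(q)$, every limit of the empirical measures of $y$ is a $u$-Gibbs state; see \cite[Section 11.2]{BonDiaVia:05} and \cite[Section 3.3]{DiaYanZha:25}. Such a point satisfies $\liminf\frac1nS_n\varphi(y)\ge\tau$. By minimality, every strong unstable leaf of $\Lambda$ crosses $W^s_{\rm loc}(q)$ transversely. By compactness, there is $R$ such that $\cF^u_R(x)$ does so for every $x\in\Lambda$. This provides the points $z_n$, whose orbits lie in $\Lambda$.

Next, take $x\in\Lambda\cap W^s(\cO_p)$ outside $\cF^s(\cO_p)$. The leaf $\cF^u(p)$ accumulates on $x$, so it crosses $W^s(\cO_p)$ at points that converge to $x$ within that manifold. Since $\cF^s(\cO_p)$ is closed in $W^s(\cO_p)$, one of them is a homoclinic point outside $\cF^s(\cO_p)$. Proposition~\ref{p.positive} gives (W$_d$) for some $d>0$, and Theorem~\ref{t.criterion} applies. \qed

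\subsection{Proof of Corollary~\ref{c.conservative}}

A volume preserving, accessible, partially hyperbolic $C^{1+\alpha}$-diffeomorphism with $\lambda^c(\Leb)>0$ is mostly expanding \cite[Theorem D]{Yan:21}. An ergodic measure with negative center exponent is hyperbolic, so Katok's closing lemma \cite{Kat:80} gives a periodic point $p$ with $\lambda^c(p)<0$. Apply Theorem~\ref{t.mostly} with $\Lambda=M$. \qed

\subsection{Proof of Corollary~\ref{c.generic}}

Take $V=M$ and let $p$ be a periodic point of the stable blender-horseshoe. Proposition~\ref{p.one} gives (W$_1$). As $\cF^u$ is minimal, $\cP$ consists of all the periodic orbits with negative center exponent, and $H=M$.

The unstable blender-horseshoe $\Gamma^+$ has an open family of discs that all meet $W^s(\Gamma^+)$, and this family contains a strong unstable disc. By minimality, every strong unstable leaf contains a disc of the family, and hence a point $y\in W^s(\Gamma^+)$. So the first item of (E) holds, with $\tau$ the smallest center exponent of a measure on $\Gamma^+$. The second item follows from minimality, as in the proof of Theorem~\ref{t.mostly}.

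For blender-minimal maps, every nonhyperbolic ergodic measure is a weak$*$-limit of periodic measures with negative center exponent \cite{DiaGelSan:20,YanZha:20}. The nonhyperbolic ergodic measures are therefore exactly the ergodic elements of $\fC_0$. By Theorem~\ref{t.criterion} they form a dense $G_\delta$ subset of $\fC_0$, and those with full support, $\underline d=0$ and $\overline d=1$ are residual in it. \qed

\end{document}
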